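\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\cD{\mathcal{D}}
\def\cG{\mathcal{G}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\Al{A_\infty^{\mathrm{loc}}}
\def\eps{\varepsilon}

\title[Parabolic equations: all exponents and weights]
{Parabolic equations with measurable coefficients: all exponents and all Muckenhoupt weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study nondivergence parabolic equations whose leading coefficients, $a^{11}$ included, are merely measurable in time and one spatial variable and are VMO in the other variables. We find all $p\in(1,\infty)$ and all $A_p$ weights for which a given equation is well posed in the weighted space $W^{1,2}_p$. There is always a function $H$ such that the weight $H^{2-p}$ is admissible for every $p$. Without weights, the exponents $p>2$ are restricted only by the drops of $a^{11}$ in time, and we give the sharp bound. In particular, a one-sided VMO condition in time suffices for all $p\ge2$, and for no $p<2$.
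\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the uniformly parabolic equation
\begin{equation}\label{eq}
Lu:=u_t+a^{jk}(t,x)u_{x^jx^k}+b^j(t,x)u_{x^j}+c(t,x)u=f,
\end{equation}
where $x=(x^1,x')\in\bR\times\bR^{d-1}$. Kim and Krylov \cite{KK} proved that it is solvable in $W^{1,2}_p$ for $p>2$ if the $a^{jk}$ are measurable in $x^1$ and VMO in $(t,x')$. We remove the condition on $t$.

Later work allowed all leading coefficients except $a^{11}$ to be measurable in $(t,x^1)$, with $a^{11}$ measurable in only one of these variables. See Kim \cite{Ki} for $p>2$, Dong \cite{D} for $1<p<\infty$, and Dong and Kim \cite{DK} for $A_p$ weights. If $a^{11}$ is also measurable in $(t,x^1)$, Dong and Krylov \cite{DKr} obtained solvability for $p>2$ close to $2$ and left larger $p$ open. Krylov \cite{Kr} gave counterexamples with $d=1$ for $p\notin[3/2,3]$. Dong and Li \cite{DL} recently did so for every $p\ne2$. Thus the unweighted theorem of \cite{KK} does not extend to the whole class, and the question is what replaces it.

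We answer this question for each individual equation. The coefficient $a^{11}$ determines two positive functions $g$ and $h$. For $\omega\in A_p$, the equation is well posed in $L_p(\omega)$ if and only if $h^p\omega$ and $g^{p'}\omega^{1-p'}$ are local $A_\infty$ weights. This has two consequences. First, every equation of the class has a $W^{1,2}_p$ theory for \emph{every} $p\in(1,\infty)$, with the weight $H^{2-p}$ for a single function $H$. Second, for the unweighted theory with $p>2$, increases of $a^{11}$ in time are harmless, however large and irregular they are. Only its drops matter. For instance, the theorem of \cite{KK} stays true if $a^{11}$ is nondecreasing in $t$.

Several of our tools have known sources. The treatment of $u_{xx'}$ by sharp functions comes from \cite{KK}, and the duality in Section \ref{sec5} appears for $d=1$ in \cite{Kr,DL}. The use of positive adjoint solutions as weights goes back to Bauman \cite{B} and Escauriaza \cite{E1,E2}. Lemma \ref{dens} is essentially in \cite{E2}, and we prove it by a device from \cite{SY}. Lemma \ref{lin} is a variant of Lin's estimate \cite{Li}, proved by the obstacle decomposition recently used for weak type inequalities (see \cite{O}). Lemma \ref{good} is of the type found in \cite{CP,AM}, and $H$ is built by Rubio de Francia's iteration \cite{R}. Lemma \ref{env} combines the monotone envelopes of the Krylov--Tso maximum principle \cite{T} with the integration over levels that produces Burkholder's function \cite{BM}; see \cite{G} for a related elliptic inequality.

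Section \ref{sec2} contains the main results. Exponents close to $2$ are treated in Section \ref{sec3} and adjoint solutions in Section \ref{sec4}. The criterion is proved in Section \ref{sec5} and the other theorems in Section \ref{sec6}.

We end with notation. A \emph{box} of radius $r$ is a translate of $Q_r=(-r^2,r^2)\times(-r,r)^d$, and $kQ$ is the concentric box of radius $kr$. A \emph{weight} is a locally integrable, a.e.\ positive function. We write
$$
\mu(E)=\int_E\mu,\qquad (f)_{Q,\mu}=\frac1{\mu(Q)}\int_Qf\mu,\qquad [f]_{s,Q}=(|f|^s)_Q^{1/s},
$$
where $(f)_Q=(f)_{Q,1}$. Also $\cD u=|u_t|+|u_{xx}|$, $p'=p/(p-1)$, and $u_{xx'}$ is the collection of $u_{x^jx^k}$ with $k\ge2$. Unless stated otherwise, $N$ depends only on the data in Assumptions \ref{as1} and \ref{as2}, on the exponents, and on the constants of the weights involved.

\section{Main results}\label{sec2}

The following two assumptions are in force throughout.

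\begin{assumption}\label{as1}
The coefficients are measurable on $\bR^{d+1}$ and $|b|+|c|\le K$. The matrix $a=(a^{jk})$ is symmetric, with eigenvalues in $[\delta,\delta^{-1}]$, where $\delta\in(0,1)$.
\end{assumption}

For a box $Q$, let $a_Q(t,x^1)$ be the average of $a(t,x^1,\cdot)$ over the $x'$-projection of $Q$. Let $a^\#_R$ be the supremum of $(|a-a_Q|)_Q$ over the boxes of radius at most $R$.

\begin{assumption}\label{as2}
We have $a^\#_R\to0$ as $R\downarrow0$. (For $d=1$ this is void.)
\end{assumption}

A weight $\mu$ belongs to $A_\infty$ if
\begin{equation}\label{ainf}
(\mu)_Q\le N\exp(\log\mu)_Q
\end{equation}
for all boxes, and to $\Al$ if this holds for boxes of radius at most $1$. For $1<p<\infty$ we always put $\sigma=\omega^{1-p'}$. Recall that $\omega\in A_p$ means $(\omega)_Q^{1/p}(\sigma)_Q^{1/p'}\le N$ for all boxes, which is equivalent to $\omega,\sigma\in A_\infty$. The spaces $L_{p,\omega}$ and $W^{1,2}_{p,\omega}$ on $\bR^{d+1}$ are built on the norm $\|f\|_{p,\omega}=(\int|f|^p\omega)^{1/p}$.

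For large $\lambda$ and $f\in L_2$, the equation $Lu-\lambda u=f$ has a unique solution in $W^{1,2}_2$ (Theorem \ref{base}). We call $L$ \emph{well posed in $L_{p,\omega}$} if there are $\lambda_0$ and $N$ such that, for $\lambda\ge\lambda_0$ and $f\in L_2\cap L_{p,\omega}$, this solution satisfies
\begin{equation}\label{est}
\big\|\lambda|u|+\sqrt\lambda\,|u_x|+\cD u\big\|_{p,\omega}\le N\|Lu-\lambda u\|_{p,\omega}.
\end{equation}

By Lemma \ref{dens}, there are weights $g,h\in L_{2,\mathrm{loc}}$ such that
\begin{equation}\label{gh}
g_t=\Delta(a^{11}g),\qquad h_t=-\Delta(a^{11}h)
\end{equation}
in the sense of distributions on $\bR^{d+1}$, and $g(2Q)\le Ng(Q)$, $h(2Q)\le Nh(Q)$ for all boxes, with $N=N(d,\delta)$. Fix any such pair.

\begin{theorem}\label{main}
Let $p\in(1,\infty)$ and $\omega\in A_p$. Then $L$ is well posed in $L_{p,\omega}$ if and only if
\begin{equation}\label{crit}
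h^p\omega\in\Al\qquad\text{and}\qquad g^{p'}\sigma\in\Al.
\end{equation}
In particular, well-posedness depends on no coefficient other than $a^{11}$.
\end{theorem}

The next result needs no further hypothesis on the coefficients.

\begin{theorem}\label{univ}
There is a weight $H$, depending only on $a^{11}$ and $\delta$, such that for every $p\in(1,\infty)$ we have $H^{2-p}\in A_p$ and $L$ is well posed in $L_{p,H^{2-p}}$. The constants $\lambda_0$ and $N$ depend only on $d,\delta,K,p$, and the function $a^\#_R$.
\end{theorem}

\begin{remark}
If $L$ is well posed, then by density $L-\lambda$ is an isomorphism of $W^{1,2}_{p,\omega}$ onto $L_{p,\omega}$, and $u=0$ for $t>T$ whenever $f=0$ for $t>T$. Multiplying by $e^{-\lambda t}$, we get the statement in the form used in \cite{KK}. Namely, for $f\in L_{p,\omega}((0,T)\times\bR^d)$, equation \eqref{eq} has a unique $W^{1,2}_{p,\omega}$ solution vanishing at $t=T$, and its norm is at most $N(T)\|f\|_{p,\omega}$.

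For $\omega=1$ the reference to $W^{1,2}_2$ can be dropped from the definition. Indeed, assume unique solvability in $W^{1,2}_p$ with \eqref{est} for all large $\lambda$. Conjugation by $\chi=\exp(1+t^2+|x|^2)^{1/2}$ only adds bounded lower-order coefficients to $L$. Hence, for large $\lambda$ and bounded compactly supported $f$, there is a solution with $\chi u\in W^{1,2}_{\max(p,2)}$. It lies in $W^{1,2}_p\cap W^{1,2}_2$, and such $f$ are dense.
\end{remark}

We turn to explicit conditions for $\omega=1$. For $\kappa\ge1$ and a box $Q=I\times B$, set
$$
\operatorname{drop}_\kappa(Q)=\frac1{|I||Q|}\int_B\iint_{t_1,t_2\in I,\ t_1<t_2}\big(a^{11}(t_1,x)-\kappa a^{11}(t_2,x)\big)_+\,dt_1dt_2\,dx.
$$
Define $\operatorname{rise}_\kappa(Q)$ in the same way with $t_1>t_2$.

\begin{theorem}\label{one}
(i) If $\operatorname{drop}_\kappa(Q)\to0$ uniformly as the radius of $Q$ tends to zero, then $L$ is well posed in $L_p$ whenever $0\le1-2/p<\kappa^{-1/2}$.

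(ii) If the same holds for $\operatorname{rise}_\kappa(Q)$, then $L$ is well posed in $L_p$ whenever $0\le2/p-1<\kappa^{-1/2}$.
\end{theorem}

Under the assumptions of \cite[Theorem 2.5]{KK}, both hypotheses hold with $\kappa=1$. That theorem needs only the first of them, whatever $\delta$ is.

For $\kappa>1$, Dong and Li \cite[Theorem 2.2]{DL} construct a coefficient in $d=1$, with values in $[\kappa^{-1/2},\kappa^{1/2}]$, for which the a priori estimate fails at $1-2/p=\kappa^{-1/2}$. It satisfies both hypotheses, so the upper bound in (i) is sharp. By Theorem \ref{main} and time reversal, so is the one in (ii). The restriction $p\ge2$ in (i) is also necessary, even for a single monotone interface.

\begin{theorem}\label{ex}
For each $p\in(1,2)$ there are $\delta\in(0,1)$ and a continuous nondecreasing function $\xi(t)$ with the following property. If $a^{11}=1$ for $x^1<\xi(t)$ and $a^{11}=\delta$ otherwise, then $L$ is not well posed in $L_p$.
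\end{theorem}

Here $\operatorname{drop}_1\equiv0$. So $[2,\infty)$ is exactly the range of $p$ common to all equations in (i) with $\kappa=1$. We do not determine the exact common range when two different values of $\kappa$ are prescribed for drops and rises.

\section{The case of $p$ close to 2}\label{sec3}

We write
$$
Pu=u_t+a^{jk}u_{x^jx^k},\qquad Su=u_t+a^{11}\Delta u,
$$
and first list the standard facts that will be used.

\emph{Weights} (see \cite{ST,DK}; the local versions follow by regarding a box as a space of homogeneous type). The class $\Al$ does not change if the bound $1$ on the radii is replaced by another number. A weight with $[\mu]_{s,Q}\le N(\mu)_Q$ for some $s>1$ satisfies \eqref{ainf}, and conversely. If $\mu,\nu\in\Al$, then on boxes of bounded radius they are doubling and, for some $\alpha\in(0,1]$,
\begin{equation}\label{comp}
\nu(E)/\nu(Q)\le N\big(\mu(E)/\mu(Q)\big)^\alpha,\qquad E\subset Q.
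\end{equation}
By \eqref{ainf} and Jensen's inequality, for such $\mu,\nu$ and $s>0$,
\begin{equation}\label{jen}
\mu^s\nu\in\Al\iff(\mu^s\nu)_Q\le N(\mu)_Q^s(\nu)_Q\ \text{ for all small boxes}.
\end{equation}
Let $M_\mu f(z)$ be the supremum of $(|f|)_{Q,\mu}$ over the boxes of radius at most $1$ containing $z$. By Muckenhoupt's theorem, $M_\mu$ is bounded in $L_{p,\nu}$ if
\begin{equation}\label{muck}
(\nu)_Q^{1/p}(\mu^{p'}\nu^{1-p'})_Q^{1/p'}\le N(\mu)_Q
\end{equation}
on boxes of bounded radius. The same is true without any restriction on the radii. For $\omega\in A_p$, the usual maximal operator $M$ is bounded in $L_{p,\omega}$, the space $C_0^\infty$ is dense in $W^{1,2}_{p,\omega}$, and the heat operator is well posed for all $\lambda>0$. The Fefferman--Stein inequality $\|\phi\|_{s,\omega}\le N\|\phi^\#\|_{s,\omega}$ holds for $s>1$, $\omega\in A_\infty$, and bounded compactly supported $\phi$.

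\emph{Embeddings.} For $s>1$ there is $\tilde s\in(1,s)$ such that every $v$ admits an affine function $\ell(x)$ with
\begin{equation}\label{sob}
\big\||v-\ell|+|(v-\ell)_x|\big\|_{L_s(Q_1)}\le N\|\cD v\|_{L_{\tilde s}(Q_1)}.
\end{equation}

\emph{Self-improvement} \cite{IN}. Suppose that $[\phi]_{s,Q}\le N[\phi]_{\tilde s,2Q}<\infty$ for some $\tilde s<s$ and all boxes well inside a domain. Then $[\phi]_{s,Q}\le N(\gamma,k)[\phi]_{\gamma,kQ}$ for all $\gamma>0$ and $k>1$, whenever $kQ$ is in the domain.

\emph{Interior regularity} \cite{Lie}. For smooth coefficients we use the Krylov--Safonov and De Giorgi--Nash--Moser estimates: local boundedness, H\"older continuity, and Harnack's inequality. Their constants do not depend on the smoothness.

Call $P$ \emph{simple} if $a$ is independent of $x'$ or is a scalar multiple of the identity matrix.

\begin{lemma}\label{simple}
There is $q_0=q_0(d,\delta)>2$ such that, for simple $P$, $s\in[q_0',q_0]$, and $\lambda>0$, the operator $P-\lambda$ maps $W^{1,2}_s$ onto $L_s$, and \eqref{est} holds for it in $L_s$ with $N=N(d,\delta)$.
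\end{lemma}

\begin{proof}
For $s=2$ and $a=a(t,x^1)$ this is \cite[Theorem 3.2]{KK}. In the scalar case, multiplying the equation by $\Delta u$ gives $\|\Delta u\|_{L_2}\le\delta^{-1}\|Pu-\lambda u\|_{L_2}$. The rest follows from the heat equation and the method of continuity.

Now $(P-1)(\partial_t+\Delta-1)^{-1}$ is bounded in $L_{3/2}$ and $L_3$ and invertible in $L_2$. By Sneiberg's theorem \cite[Theorem A.1]{ABES}, it is invertible in $L_s$ for $s$ near $2$, with constants depending only on these bounds. Dilations give all $\lambda>0$.
\end{proof}

Take $q_0$ suitable for both dimensions $d$ and $d+1$. Fix $q\in(2,q_0)$ with $1/q'<1/2+1/(d+2)$, and numbers $s_0=q_0'<s_1<q'$.

\begin{lemma}\label{osc}
For each $\eps>0$ there are $\theta\in(0,1/2)$, $R>0$, and $N$ such that, for all boxes $Q$ of radius at most $R$ and $u\in W^{1,2}_2(Q)$,
$$
\inf_C(|u_{xx'}-C|)_{\theta Q}\le\eps[\cD u]_{s_1,Q}+N[Pu]_{s_1,Q},
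$$
where $C$ runs over constants.
\end{lemma}

\begin{proof}
Let $\bar P$ have coefficients $\bar a=a_Q$. We claim that, for some $\beta>0$,
\begin{equation}\label{froz}
\inf_C(|u_{xx'}-C|)_{\theta Q}\le N\theta^\beta[\cD u]_{s_0,Q}+N\theta^{-d-2}[\bar Pu]_{s_0,Q}.
\end{equation}
By dilation and approximation we may take $Q=Q_1$ and $u,\bar a$ smooth. Lemma \ref{simple} provides $w$ with $\bar Pw=\bar Pu$ in $Q$ and $\|w\|_{W^{1,2}_{s_0}(Q)}\le N[\bar Pu]_{s_0,Q}$. Put $B=[\cD u]_{s_0,Q}$. By \eqref{sob}, we can choose $\ell$ so that $v=u-w-\ell$ has $L_{s_0}(Q)$ norm at most $NB$.

The function $v$ and its derivatives in $x'$ are annihilated by $\bar P$. Lemma \ref{simple} implies interior $W^{1,2}_{s_0}$ estimates, as in \cite[Lemma 4.2]{KK}. These and the Krylov--Safonov estimates bound the $x'$-derivatives of $v$ of order at most three by $NB$, both in $W^{1,2}_{s_0}(Q_{3/4})$ and in a H\"older norm on $Q_{3/4}$. For $y=v_{x^i}$ with $i\ge2$, the function $\eta=y_{x^1}$ satisfies
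\begin{multline*}
\eta_t+\Big(\bar a^{11}\eta_{x^1}+2\sum_{j\ge2}\bar a^{1j}\eta_{x^j}\Big)_{x^1}+\delta^{-1}\Delta_{x'}\eta\\
=\Big(\delta^{-1}\Delta_{x'}y-\sum_{j,k\ge2}\bar a^{jk}y_{x^jx^k}\Big)_{x^1}.
\end{multline*}
This is a uniformly parabolic equation in divergence form, and the last bracket is bounded by $NB$. Hence the $C^\beta(Q_{1/2})$ norm of $v_{xx'}$ is at most $NB$, which gives \eqref{froz}.

Finally, $|\bar Pu|\le|Pu|+|a-a_Q|\cD u$. Apply H\"older's inequality, and choose first $\theta$ and then $R$.
\end{proof}

Let $\omega\in A_p$. We say that $P$ satisfies the \emph{oscillation condition} if there are $\gamma\in(0,1)$ and an operator $\cM$, bounded in $L_{p,\omega}$, with the following property. For each $\eps>0$ there are $\theta,R,N$ such that
\begin{equation}\label{T}
\inf_C[u_{xx'}-C]_{\gamma,\theta Q}\le\eps\cM(\cD u)+N\cM(Pu)\quad\text{on }\theta Q
\end{equation}
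for all $u\in C_0^\infty$ and all boxes of radius at most $R$.

\begin{lemma}\label{apr}
Add a variable $y$ to $x'$ and extend $\omega$ as independent of $y$. Suppose that $P+\partial_y^2$ satisfies the oscillation condition and that
\begin{equation}\label{star}
\|\cD u\|_{p,\omega}\le N\big\||u_t+a^{11}u_{x^1x^1}|+|u_{xx'}|+|u_x|+|u|\big\|_{p,\omega}
\end{equation}
for $u\in C_0^\infty(\bR^{d+1})$. Then \eqref{est} holds for all $u\in W^{1,2}_{p,\omega}$ and all large $\lambda$.
\end{lemma}

\begin{proof}
All norms are those of $L_{p,\omega}$, and $N_0$ denotes constants independent of $\eps$. We first show, in any dimension, that \eqref{T} implies
\begin{equation}\label{part}
\|u_{xx'}\|\le N_0\eps\|\cD u\|+N\big\||Pu|+|u_x|+|u|\big\|,\qquad u\in C_0^\infty.
\end{equation}
Let $u$ be supported in a box of radius $\rho$. For a box $Q'$ of radius greater than $\theta R$, H\"older's inequality gives
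$$
[u_{xx'}]_{\gamma,Q'}\le(\rho/\theta R)^{(d+2)(1/\gamma-1)}(\cD u)_{Q'}\le\eps(\cD u)_{Q'}
$$
if $\rho$ is small. On the other boxes use \eqref{T} and $||A|^\gamma-|C|^\gamma|\le|A-C|^\gamma$. Thus $\phi=|u_{xx'}|^\gamma$ satisfies
$$
(\phi^\#)^{1/\gamma}\le N_0\eps(\cM+M)(\cD u)+N\cM(Pu).
$$
The Fefferman--Stein inequality in $L_{p/\gamma,\omega}$ yields \eqref{part} for such $u$. A partition of unity with bounded overlap gives the general case.

Following Agmon, apply \eqref{part} for $P+\partial_y^2$ to $u(t,x)\zeta(y)e^{i\sqrt\lambda y}$, where $0\ne\zeta\in C_0^\infty(\bR)$ and $\lambda\ge1$. Let $X$ be the left side of \eqref{est}. We obtain
$$
\|u_{xx'}\|+\sqrt\lambda\|u_x\|+\lambda\|u\|\le(N_0\eps+N\lambda^{-1/2})X+N\|Lu-\lambda u\|.
$$
By \eqref{star}, $X$ is at most $N_0$ times the sum of this left side and $\|Lu-\lambda u\|$. It remains to take $\eps$ small and then $\lambda$ large.
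\end{proof}

For $s>2$ the following result is due to Dong and Krylov \cite{DKr}.

\begin{theorem}\label{base}
For $s\in[q',q]$ and large $\lambda$, the operator $L-\lambda$ maps $W^{1,2}_s$ onto $L_s$ and \eqref{est} holds in $L_s$. The solutions for different $s$ agree, and they vanish for $t>T$ if the free term does.
\end{theorem}

\begin{proof}
Lemma \ref{osc} gives the oscillation condition with $\cM f=(M|f|^{s_1})^{1/s_1}$. Lemma \ref{simple} for $S$ gives \eqref{star}. So Lemma \ref{apr} applies. Now use the method of continuity, starting from the heat operator, in intersections of these spaces and in their subspaces of functions vanishing for $t>T$.
\end{proof}

Interior $W^{1,2}_s$ estimates follow as usual. For compactly supported $F\in L_2$, let $\cG F=e^{-\lambda t}u$, where $Pu-\lambda u=-e^{\lambda t}F$. Thus $\cG F$ is the solution of $Pw=-F$ that vanishes for large $t$.

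Mollifying $a$ does not increase $a^\#_R$. By \eqref{est}, the solutions with mollified coefficients and free terms converge in $W^{1,2}_2$. Therefore our solutions obey the maximum principle, also in the presence of a bounded $c$. If $F\ge0$, then $\cG F$ obeys Harnack's inequality outside the support of $F$. If $f$ is bounded and compactly supported and $\lambda$ is large, a barrier gives $|(P-\lambda)^{-1}f|\le N_fe^{-|t|-|x|}$. By the interior estimates, the $W^{1,2}_2$ norms of this function over unit boxes also decay exponentially.

\section{Auxiliary results on adjoint solutions}\label{sec4}

An \emph{adjoint solution} for $P$ in a domain is a function $\psi\in L_{2,\mathrm{loc}}$ with $\int\psi Pu=0$ for all $u\in C_0^\infty$ supported there. The identity extends to compactly supported $u\in W^{1,2}_2$. A \emph{density} for $P$ is a nonzero, nonnegative adjoint solution in $\bR^{d+1}$ that is doubling on all boxes. Thus $g$ is a density for $S$, and $h$ becomes one after time reversal.

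In Lemmas \ref{rh}, \ref{ker}, and \ref{lin} the box $Q$ has radius $r\le1$. Dilating $Q$ to $Q_1$ does not increase $a^\#_R$, so we may take $Q=Q_1$ in their proofs.

\begin{lemma}\label{rh}
Let $k>1$ and $\gamma>0$. If $\psi$ is an adjoint solution in $kQ$ and $v\in W^{1,2}_2(kQ)$ satisfies $Pv=0$, then
$$
[\psi]_{q,Q}\le N[\psi]_{\gamma,kQ},\qquad[\cD v]_{2,Q}\le N[\cD v]_{\gamma,kQ}.
$$
For simple $P$ this holds for all radii, with $N=N(d,\delta,\gamma,k)$.
\end{lemma}

\begin{proof}
First let $k=2$. Take a bounded $F$ supported in $Q$, and $\zeta\in C_0^\infty(2Q)$ equal to $1$ on $Q$. Put $w=\cG F$. Since $\int\psi P(\zeta w)=0$, the choice of $q$ and the embedding theorem give
$$
\Big|\int\psi F\Big|\le N\|\psi\|_{L_2(2Q)}\big\||w|+|w_x|\big\|_{L_2(2Q)}\le N\|\psi\|_{L_2(2Q)}\|F\|_{L_{q'}}.
$$
Hence $[\psi]_{q,Q}\le N[\psi]_{2,2Q}$. The interior estimate and \eqref{sob} give $[\cD v]_{2,Q}\le N[\cD v]_{\tilde s,2Q}$ with $\tilde s<2$. Now apply self-improvement. For simple $P$, use Lemma \ref{simple}, which is invariant under dilations.
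\end{proof}

Consequently every density belongs to $\Al$.

\begin{lemma}\label{dens}
(i) Let $a$ be smooth with bounded derivatives and equal to the identity for $t\le-n$. Let $\psi>0$ be the adjoint solution that equals $1$ for $t\le-n$ and is bounded on each half space $\{t\le T\}$. For fixed $x_0$, put $m_r(t)=\int_{|x-x_0|<r}\psi(t,x)\,dx$. Then
\begin{equation}\label{slice}
m_{2r}(t_1)\le N(d,\delta)\,m_r(t_2)\qquad\text{if }|t_1-t_2|\le r^2.
\end{equation}

(ii) Every $P$ has a density whose doubling constant depends only on $d$ and $\delta$.
\end{lemma}

\begin{proof}
(i) Take $x_0=0$. We use the identity $\frac d{dt}\int u\psi\,dx=\int\psi Pu\,dx$ twice. The function $u=\exp(-Nt/r^2-(1+|x|^2/r^2)^{1/2})$ satisfies $Pu\le0$. Therefore
\begin{equation}\label{back}
m_r(t_1)\le N\sum_{k\ge1}e^{-k}m_{kr}(t_0),\qquad0\le t_1-t_0\le r^2.
\end{equation}
Next solve $Pu=0$ for $t<t_1$, with terminal data a cutoff function supported in $\{|x|<r/2\}$ and equal to $1$ on $\{|x|<r/4\}$. A barrier and Harnack's inequality bound $u$ from below, and we get
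$$
m_{kr}(t_0)\le N(k)m_{r/2}(t_1),\qquad r^2/2\le t_1-t_0\le r^2.
$$
Iterating this, we find $\beta=\beta(d,\delta)>d$ such that
\begin{equation}\label{forw}
m_{kR}(t-R^2)\le N(k)2^{j\beta}m_{r/2}(t),\qquad R=2^jr,\quad j\ge0.
\end{equation}

Fix $t$ and $r$. Let $\Phi(R)$ be the supremum of $m_R$ over $[t-R^2,t]$. Since $\Phi(R)=O(R^d)$, some $j\ge0$ maximizes $2^{-j\beta}\Phi(2^jr)$. For $R=2^jr$ we then have $\Phi(kR)\le(2k)^\beta\Phi(R)$ for all $k\ge1$. By \eqref{back}, with a large $k_0=k_0(d,\delta)$,
$$
\Phi(R)\le Nm_{k_0R}(t-R^2)+\Phi(R)/2.
$$
Together with \eqref{forw}, this yields $\Phi(r)\le2^{-j\beta}\Phi(R)\le Nm_{r/2}(t)$. This proves \eqref{slice} for $t_1\le t_2$. In particular, $m_{kr}(t)/m_r(t)$ is at most polynomial in $k$, so \eqref{back} gives the case $t_1>t_2$.

(ii) Mollify $a$ and join it to the identity for $t\le-n$ by a cutoff in $t$. Normalize the corresponding solutions by $(\psi_n)_{Q_1}=1$. They are uniformly doubling by \eqref{slice}, and bounded in $L_{2,\mathrm{loc}}$ by Lemma \ref{rh}. Any weak limit is a density.
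\end{proof}

In the next two lemmas $\mu$ is a density for $P$. Let $Q^-$ be the box $Q$ shifted by $-20r^2$ in time.

\begin{lemma}\label{ker}
Let $F$ be bounded and supported in $Q$, and let $w=\cG F$.

(i) For a.e.\ $t$ preceding $Q$, we have $\int w(t,x)\mu(t,x)\,dx=\int F\mu$.

(ii) If $F\ge0$, then $(F)_{Q,\mu}\le Nr^{-2}\operatorname{ess\,inf}_{Q^-}w$.

(iii) Let $\psi$ be an adjoint solution in $4Q$ for an operator $\tilde P$ whose coefficients $\tilde a$ also satisfy our assumptions. Then, for $\gamma>0$ and measurable $E\subset Q$,
\begin{equation}\label{U}
|(1_E\psi)_Q|\le N[\psi]_{\gamma,4Q}\Big(\frac{\mu(E)}{\mu(Q)}+(|a-\tilde a|)_{3Q}^{1/2-1/q}\Big).
\end{equation}
In particular, if $\tilde a=a$, then $|\psi|\le N[\psi]_{\gamma,4Q}\,\mu/(\mu)_Q$ a.e.\ in $Q$.
\end{lemma}

\begin{proof}
For (i), test the equation for $\mu$ with $\eta(t)\zeta(x/R)w$, where $\eta$ and $\zeta$ are cutoffs, and let $R\to\infty$. The error terms tend to zero. Indeed, the $L_2$ norms of $\mu$ over unit boxes grow at most polynomially, while those of $w$ and $w_x$ decay exponentially in $x$.

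Now let $F\ge0$, and take $\zeta\in C_0^\infty(3Q)$ equal to $1$ on $2Q$. Then $P(\zeta w)=-F+J$, where $J$ involves only $w$ and $w_x$ on $3Q\setminus2Q$. We have $w=0$ for $t\ge1$. Every other point of $4Q\setminus\frac32Q$ is joined to each point of $Q^-$ by a Harnack chain that goes backward in time and avoids $Q$. Hence the interior estimate, (i), and doubling give
$$
\|J\|_{L_2}\le N\operatorname*{ess\,sup}_{4Q\setminus\frac32Q}w\le N\operatorname*{ess\,inf}_{Q^-}w\le N(w)_{Q^-,\mu}\le N(F)_{Q,\mu}.
$$
Since $\int F\mu=\int J\mu\le N\mu(Q)\|J\|_{L_2}$ by Lemma \ref{rh}, we get (ii).

For (iii), take $F=1_E$. The identity $\int\psi\tilde P(\zeta w)=0$ reads
$$
\int_E\psi=\int\psi J+\int\psi(\tilde a^{jk}-a^{jk})(\zeta w)_{x^jx^k}.
$$
Here $\|\zeta w\|_{W^{1,2}_q}\le N$ and $\|\psi\|_{L_2(3Q)}\le N[\psi]_{\gamma,4Q}$. H\"older's inequality gives \eqref{U}.
\end{proof}

\begin{lemma}\label{lin}
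There is $\gamma\in(0,1)$ such that, if $F\in L_2$ is supported in $Q$ and $w=\cG F$, then $[\cD w]_{\gamma,Q}\le N(|F|)_{Q,\mu}$.
\end{lemma}

\begin{proof}
By linearity and approximation, we may assume that $F$ is bounded, $F\ge0$, and $(F)_{Q,\mu}=1$. Fix $\Lambda\ge1$ and solve
$$
y_n=\cG(F-B_n),\qquad B_n=\Lambda1_Q\min(n(y_n)_+,1).
$$
This is a fixed point problem for $B_n$. By \eqref{est}, it is contractive in the norm $\|e^{\lambda t}B_n\|_{L_2}$ for large $\lambda$. We can write $B_n=c_ny_n$ with bounded $c_n\ge0$, so $y_n\ge0$ by the maximum principle. Lemma \ref{ker}(i) then gives $\int B_n\mu\le\int F\mu=\mu(Q)$.

Along a subsequence, $B_n\to B$ weakly in $L_2$ and $y_n\to y=\cG(F-B)$ a.e.\ in $Q$. We have $0\le B\le\Lambda$, and $B=\Lambda$ a.e.\ on $E=Q\cap\{y>0\}$. Thus $\mu(E)\le\mu(Q)/\Lambda$, and $|E|\le N\Lambda^{-\alpha}$ by \eqref{comp}.

On $Q\setminus E$ we have $y=0$, so $\cD y=0$ a.e.\ there. Also $w=y+\cG B$ and $\|\cD\cG B\|_{L_2(Q)}\le N\Lambda$. It follows that
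$$
|Q\cap\{\cD w>\Lambda^2\}|\le N\Lambda^{-\alpha}+N\Lambda^{-2},
$$
and any $\gamma<\alpha/2$ will do.
\end{proof}

The next lemma is purely real-variable.

\begin{lemma}\label{good}
Let $\mu,\nu\in\Al$ satisfy \eqref{comp}, and let $1\le p<\alpha s$ and $N_0\ge1$. There are $\eps>0$ and $N$ with the following property. Let $\Pi$ be a box of radius at most $1/4$, and let $\phi,\Psi\ge0$ with $\phi\mu\in L_1(4\Pi)$. Suppose that
\begin{equation}\label{hyp}
(1_E\phi)_{Q,\mu}\le N_0(\phi)_{4Q,\mu}\big((1_E)_{Q,\mu}^{1-1/s}+\eps\big)+\inf_Q\Psi
\end{equation}
whenever $4Q\subset4\Pi$ and $E\subset Q$. Then
$$
(\phi^p)_{\Pi,\nu}^{1/p}\le N(\phi)_{4\Pi,\mu}+N(\Psi^p)_{\Pi,\nu}^{1/p}.
$$
\end{lemma}

\begin{proof}
Subdivide $\Pi$ dyadically, halving the radius at each step. Let $\Phi(z)$ be the supremum of $(\phi)_{4Q,\mu}$ over the dyadic boxes $Q\ni z$. Then $\phi\le\Phi$ a.e.\ in $\Pi$.

Let $\tau>\tau_0:=N_1(\phi)_{4\Pi,\mu}$. The set $\{\Phi>\tau\}$ is the disjoint union of the maximal dyadic boxes $Q$ with $(\phi)_{4Q,\mu}>\tau$. If $N_1$ is large, each such $Q$ has a third ancestor $\hat Q$. Since $16Q\subset4\hat Q$, we get $(\phi)_{16Q,\mu}\le N\tau$.

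Suppose that $\inf_Q\Psi\le\eps\tau$. For $\Lambda\ge1$, put $E=4Q\cap\{\phi>\Lambda\tau\}$ and $e=(1_E)_{4Q,\mu}$. By \eqref{hyp} for the box $4Q$,
$$
\Lambda\tau e\le(1_E\phi)_{4Q,\mu}\le N\tau(e^{1-1/s}+\eps).
$$
So either $e^{1-1/s}\le\eps$ or $e\le N\Lambda^{-s}$. In both cases $(1_E\phi)_{4Q,\mu}\le N\tau(\Lambda^{1-s}+\eps)$.

If $z\in Q$ and $\Phi(z)>2\Lambda\tau$, then $(1_E\phi)_{4Q',\mu}>\Lambda\tau$ for some dyadic $Q'\subset Q$ containing $z$. The weak type inequality for $M_\mu$ gives
$$
\mu(Q\cap\{\Phi>2\Lambda\tau\})\le N(\Lambda^{-s}+\eps)\mu(Q).
$$
Take $\eps=\Lambda^{-s}$, use \eqref{comp}, and sum over $Q$. With all sets taken in $\Pi$,
$$
\nu(\Phi>2\Lambda\tau)\le N\Lambda^{-\alpha s}\nu(\Phi>\tau)+\nu(\Psi>\eps\tau).
$$
Fix $\Lambda$ so that $N\Lambda^{-\alpha s}(2\Lambda)^p\le1/2$. Multiply by $\tau^{p-1}$, integrate over $(\tau_0,T)$, absorb the first term on the right, and let $T\to\infty$.
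\end{proof}

\begin{corollary}\label{trans}
Let $P_1,P_2$ have the same coefficient $a^{11}$, and let $\mu_1,\mu_2$ be densities for them. If $p\ge1$, $\varrho\in A_\infty$, and $\mu_2^p\varrho\in\Al$, then $\mu_1^p\varrho\in\Al$.
\end{corollary}

\begin{proof}
Given $Q$, let $\bar\mu(t,x^1)$ be a density for the one-dimensional operator with coefficient $a^{11}_{3Q}$. It is a density for both operators obtained from $P_1,P_2$ by replacing $a$ with $a_{3Q}$. Apply \eqref{U} to the pair $\mu_1,\bar\mu$ and then to the pair $\bar\mu,\mu_2$. We get
$$
\mu_1(E)/\mu_1(Q)\le N\mu_2(E)/\mu_2(Q)+o(1),
$$
uniformly as the radius of $Q$ tends to zero.

So, for small $\Pi$ and any $s$, condition \eqref{hyp} holds with $\phi=\mu_1/\mu_2$, $\mu=\mu_2$, and $\Psi=0$. Lemma \ref{good} with $\nu=\mu_2^p\varrho$ gives
$$
(\mu_1^p\varrho)_\Pi\le N(\mu_1)_\Pi^p(\mu_2)_\Pi^{-p}(\mu_2^p\varrho)_\Pi.
$$
Now use \eqref{jen} twice.
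\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec5}

In this section $p\in(1,\infty)$ and $\omega\in A_p$. We first reduce the problem to the operator $S$.

\begin{lemma}\label{red}
Suppose that $g^{p'}\sigma\in\Al$ and that \eqref{star} holds. Then $L$ and $S$ satisfy \eqref{est} on $W^{1,2}_{p,\omega}$ for large $\lambda$. If one of them is well posed in $L_{p,\omega}$, then so is the other.
\end{lemma}

\begin{proof}
The hypothesis on $g$ persists when a dummy variable is added. So, in order to apply Lemma \ref{apr}, it suffices to check the oscillation condition for $P$ in arbitrary dimension.

Let $\mu$ be a density for $P$ given by Lemma \ref{dens}. By Corollary \ref{trans}, $\mu^{p'}\sigma\in\Al$. By \eqref{jen} and \eqref{muck}, $M_\mu$ is bounded in $L_{p,\omega}$. For $u\in C_0^\infty$ and a small box $Q$, put
$$
w=-\cG(1_{2Q}Pu),\qquad v=u-w,\qquad A=(|Pu|)_{2Q,\mu}.
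$$
Then $Pv=0$ in $2Q$. Lemmas \ref{lin} and \ref{rh} give
$$
[\cD w]_{\gamma,2Q}\le NA,\qquad[\cD v]_{2,Q}\le N[\cD v]_{\gamma,2Q}\le N(\cD u)_{2Q}+NA.
$$
Applying Lemma \ref{osc} to $v$, we obtain
$$
\inf_C[u_{xx'}-C]_{\gamma,\theta Q}\le N\eps(\cD u)_{2Q}+N(\theta)A,
$$
where the first $N$ is independent of $\eps$. This is \eqref{T} with $\cM=M+M_\mu$.

Thus \eqref{est} holds uniformly for the operators $\tau L+(1-\tau)S$, $0\le\tau\le1$, all of which have the same $a^{11}$. The last assertion follows by the method of continuity for maps from $W^{1,2}_2\cap W^{1,2}_{p,\omega}$ to $L_2\cap L_{p,\omega}$.
\end{proof}

The reason for passing to $S$ is that, if $Sv=0$, then $\Delta v$ satisfies the same equation as $h$.

\begin{lemma}\label{scal}
Assume \eqref{crit}. There is $\gamma\in(0,1)$ such that, for $u\in W^{1,2}_{2,\mathrm{loc}}$ and every box $\Pi$ of radius $1/4$,
\begin{equation}\label{loc}
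\|1_\Pi\Delta u\|_{p,\omega}\le N\omega(\Pi)^{1/p}[\Delta u]_{\gamma,4\Pi}+N\|1_{4\Pi}Su\|_{p,\omega}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{rh} and the Cauchy--Schwarz inequality, $(gh)_Q\le N(g)_Q(h)_Q$. The reverse inequality follows from \eqref{ainf}, and $gh\in\Al$. Put $\nu=h^p\omega$. Then $(gh)^{p'}\nu^{1-p'}=g^{p'}\sigma$. So \eqref{crit} and \eqref{jen} show that the pair $gh,\nu$ satisfies \eqref{muck}. Hence $M_{gh}$ is bounded in $L_{p,\nu}$.

Let $4Q\subset4\Pi$, $f=Su$, and $A=(|f|)_{4Q,g}$. Using the potential $\cG$ of $S$, write $u=v+w$ with $w=-\cG(1_{4Q}f)$. By Lemma \ref{lin}, $[\Delta w]_{\gamma,4Q}\le NA$. The function $\Delta v$ satisfies the second equation of \eqref{gh} in $4Q$. Lemma \ref{ker}(iii), with time reversed, gives
$$
|\Delta v|\le N\frac h{(h)_Q}\big([\Delta u]_{\gamma,4Q}+A\big)\quad\text{a.e.\ in }Q.
$$
Set $\phi=|\Delta u/h|^\gamma$ and $\mu=h^\gamma$. Then $\mu\in\Al$, and $(\mu)_Q$ is comparable to $(h)_Q^\gamma$. The last two estimates imply
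$$
(1_E\phi)_{Q,\mu}\le N(\phi)_{4Q,\mu}(1_E)_{Q,\mu}+N\big(A/(h)_Q\big)^\gamma,\qquad E\subset Q.
$$
Moreover, $A/(h)_Q\le N(|f|/h)_{4Q,gh}$. Thus \eqref{hyp} holds for any $s$ and $\eps$, with $\Psi=N(M_{gh}(1_{4\Pi}f/h))^\gamma$.

Apply Lemma \ref{good} with $p/\gamma$ in place of $p$. Since $\phi^{p/\gamma}\nu=|\Delta u|^p\omega$ and $\nu(\Pi)\le N(h)_\Pi^p\,\omega(\Pi)$, we arrive at \eqref{loc}.
\end{proof}

\begin{lemma}\label{nec}
If $L$ is well posed in $L_{p,\omega}$, then $g^{p'}\sigma\in\Al$.
\end{lemma}

\begin{proof}
A Neumann series in $L_2\cap L_{p,\omega}$ removes the lower-order terms for large $\lambda$, so $P$ is well posed. Let $\mu$ be a density for $P$. Take a box $Q$ of radius $r\le\min(1,\lambda_0^{-1/2})$, centered at time $t_0$, and a bounded $F\ge0$ supported in $Q$. Apply \eqref{est} with $\lambda=r^{-2}$ to $e^{\lambda(t-t_0)}\cG F$. By Lemma \ref{ker}(ii),
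$$
\omega(Q)^{1/p}(F)_{Q,\mu}\le Nr^{-2}\|1_{Q^-}\cG F\|_{p,\omega}\le N\|F\|_{p,\omega}.
$$
By duality and the inequality $|Q|\le\omega(Q)^{1/p}\sigma(Q)^{1/p'}$,
$$
\|1_Q\mu\|_{p',\sigma}\le N\mu(Q)\omega(Q)^{-1/p}\le N(\mu)_Q\,\sigma(Q)^{1/p'}.
$$
So $\mu^{p'}\sigma\in\Al$ by \eqref{jen}, and Corollary \ref{trans} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume \eqref{crit}. Let $u\in C_0^\infty$ be supported in a box of small radius $\rho$ concentric with $\Pi$. By H\"older's inequality and the $A_p$ condition, the first term on the right of \eqref{loc} is at most $N\rho^{(d+2)(1/\gamma-1)}\|\Delta u\|_{p,\omega}$. We absorb it and get $\|\Delta u\|_{p,\omega}\le N\|Su\|_{p,\omega}$. The heat equation then gives $\|\cD u\|_{p,\omega}\le N\|Su\|_{p,\omega}$, and a partition of unity gives \eqref{star}.

By Lemma \ref{red}, it remains to show that $u=(S-\lambda)^{-1}f$ lies in $W^{1,2}_{p,\omega}$ for bounded compactly supported $f$, since such $f$ are dense in $L_2\cap L_{p,\omega}$. Raise \eqref{loc} to the power $p$ and sum over a tiling by boxes $\Pi$. The quantities $[\Delta u]_{\gamma,4\Pi}$ and $\sup_{4\Pi}|u|$ decay exponentially, while $\omega(\Pi)$ grows at most polynomially. Hence $u$, $\Delta u$, and $u_t=f+\lambda u-a^{11}\Delta u$ are in $L_{p,\omega}$. By the heat equation, $u\in W^{1,2}_{p,\omega}$. This proves sufficiency.

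Conversely, let $L$ be well posed. Then $g^{p'}\sigma\in\Al$ by Lemma \ref{nec}, and \eqref{est} implies \eqref{star}. By Lemma \ref{red}, $S$ is well posed in $L_{p,\omega}$.

Put $\check S=-\partial_t+a^{11}\Delta$. For $u,v\in W^{1,2}_2$, integration by parts gives
$$
\int(Su-\lambda u)\Delta v=\int(\check Sv-\lambda v)\Delta u.
$$
Letting $Su-\lambda u$ run over $L_2\cap L_{p,\omega}$, we find
$$
\|\Delta v\|_{p',\sigma}\le N\|\check Sv-\lambda v\|_{p',\sigma}.
$$
Together with the heat equation, this shows that $\check S$ is well posed in $L_{p',\sigma}$. Reverse time and apply Lemma \ref{nec} to it. Since $\sigma^{1-p}=\omega$, we obtain $h^p\omega\in\Al$.
\end{proof}

\section{Proofs of Theorems \ref{univ}, \ref{one}, and \ref{ex}}\label{sec6}

\begin{proof}[Proof of Theorem \ref{univ}]
Let $k$ stand for any of $1,g,h$. Since $S$ is simple, Lemma \ref{rh} gives $[k]_{q,Q}\le N(k)_Q$ for all boxes. Define the sublinear operator
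$$
\cN f(z)=\sup_{Q\ni z}\ \max_k\frac{k(z)}{(k)_Q}[f]_{2,Q},
$$
where all radii are allowed. We have $(\cN f)^2\le N\sum_kk^2M_{k^2}(f^2/k^2)$, now with unrestricted maximal operators. For $\mu=k^2$, $\nu=k^q$, and the exponent $q/2$, condition \eqref{muck} reads $(k^q)_Q^{2/q}\le N(k^2)_Q$, which is true. Hence $\|\cN f\|_{L_q}\le N_2\|f\|_{L_q}$ with $N_2=N_2(d,\delta)$. Set
$$
H=\sum_{n\ge0}(2N_2)^{-n}\cN^n1_{Q_1}.
$$
Then $H\in L_q$, $H>0$, and $\cN H\le2N_2H$. Thus, a.e.\ in every box,
\begin{equation}\label{H}
k/(k)_Q\le NH/[H]_{2,Q}.
\end{equation}
The case $k=1$ shows that $\exp(\log H)_Q$ is comparable to $[H]_{2,Q}$. For any $s>0$, \eqref{H} now gives
$$
(k^sH^{2-s})_Q\le N(k)_Q^s[H]_{2,Q}^{2-s}\le N\exp\big(\log(k^sH^{2-s})\big)_Q.
$$
So $k^sH^{2-s}\in A_\infty$. For $\omega=H^{2-p}$ we have $\sigma=H^{2-p'}$. Taking $s=p$ and $s=p'$, we get $\omega\in A_p$ and \eqref{crit}, with constants depending only on $d,\delta,p$. Theorem \ref{main} applies.
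\end{proof}

Theorem \ref{one} rests on a one-dimensional inequality.

\begin{lemma}\label{env}
Let $d=1$. Let $a$ and $\rho$ be smooth, bounded, and bounded away from zero, with $\rho_t\le0$ and $1\le a\rho\le\kappa$. If $0<1-2/s<\kappa^{-1/2}$, then
$$
\|(u_{xx})_+\|_{L_s}\le N\|Pu\|_{L_s},\qquad u\in C_0^\infty(\bR^2),
$$
where $N$ depends only on $s$, $\kappa$, and the bounds for $\rho$.
\end{lemma}

\begin{proof}
Put $A=-u_t/\sqrt\kappa$ and $B=u_{xx}/\rho$. We claim that, for every $\beta>0$,
\begin{equation}\label{level}
\int_{\{\max(A,B)>\beta\}}\rho(A-\beta)(B-\beta)\le0.
\end{equation}
Let $\beta_1=\sqrt\kappa\beta$ and
$$
Y(t,x)=\sup_{t'\le t}\big(u(t',x)-\beta_1(t-t')\big).
$$
This function is Lipschitz, compactly supported, and semiconvex in $x$. It satisfies $Y\ge u$ and $Y_t\ge-\beta_1$, with $Y_t=-\beta_1$ on $\{Y>u\}$.

Take a smooth $\Theta$ with $\Theta_{xx}=\beta\rho$. For each $t$, let $U-\Theta$ be the least concave majorant of $Y-\Theta$ on $[-R,R]$. Then $U$ is Lipschitz in $t$ and $U_{xx}$ is bounded. Also $U_{xx}\le\beta\rho$, with equality on $\{U>Y\}$. For large $R$ there is $\chi\in C_0^\infty(-R,R)$ with $\chi\ge Y$ and $\chi''\le\beta\inf\rho$, and then $Y\le U\le\chi$. Moreover, $U=0$ for large $|t|$. So $U$ has compact support.

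Integrate over a large rectangle and set
$$
I(v)=\int(\beta_1+v_t)(\beta\rho-v_{xx}).
$$
For $v=u$ and $v=U$ we have $\int v_tv_{xx}=\int v_{xx}=0$. Hence
$$
I(U)-I(u)=-\beta\int\rho_t(U-u)\ge0.
$$
The integrand of $I(U)$ vanishes a.e.\ on $\{U>Y\}$ and on $\{U=Y>u\}$. On $\{U=u\}$ it agrees a.e.\ with the integrand of $I(u)$, and both factors are nonnegative there. Therefore
$$
I(u)\le I(U)\le\sqrt\kappa\int_{\{\max(A,B)\le\beta\}}\rho(A-\beta)(B-\beta),
$$
which is \eqref{level}.

Multiply \eqref{level} by $\beta^{s-3}$ and integrate over $\beta>0$. With $Z=\max(A,B,0)$, the result is
$$
\int\rho Z^{s-1}\big(\min(A,B)-(1-2/s)Z\big)\le0.
$$
Now $A=(a\rho B-Pu)/\sqrt\kappa$ and $1\le a\rho\le\kappa$. So $\min(A,B)\ge\kappa^{-1/2}Z-|Pu|$ wherever $Z>0$. Thus
$$
(\kappa^{-1/2}-1+2/s)\int\rho Z^s\le\int\rho|Pu|Z^{s-1},
$$
and H\"older's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
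Time reversal interchanges $g$ and $h$, so by Theorem \ref{main} it suffices to prove (i). Since $p'\le2$, Lemma \ref{rh} gives $g^{p'}\in\Al$. It remains to show that $h^p\in\Al$. Fix $s>p$ with $1-2/s<\kappa^{-1/2}$.

We first approximate $a^{11}$ on a small box $Q$, which we dilate to $Q_1$. Let $I$ be the time interval of $3Q$ and $\bar a=a^{11}_{3Q}$. For $\eta>0$, define
$$
m(t,x^1)=\min\big\{\beta\ge\delta:\ |\{t'\in I:t'<t,\ \bar a(t',x^1)>\beta\}|\le\eta\big\}.
$$
This function is nondecreasing in $t$ and has values in $[\delta,\delta^{-1}]$. Fix $x^1$. For each $\beta$, the set $\{t\in I:\bar a>\beta\ge m\}$ has measure at most $\eta$. Hence $\int_I(\bar a-m)_+\,dt\le\eta/\delta$. If $m(t)>\delta$, then $\bar a\ge m(t)$ on a set of earlier times in $I$ of measure at least $\eta$. Hence
$$
\eta\big(m(t)-\kappa\bar a(t)\big)_+\le\int_{t'\in I,\ t'<t}\big(\bar a(t')-\kappa\bar a(t)\big)_+\,dt'.
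$$
Let $\tilde a(t,x^1)$ be the point of $[m/\kappa,m]$ nearest to $\bar a(t,x^1)$. By Jensen's inequality,
$$
(|\bar a-\tilde a|)_{3Q}\le N\eta+N\eta^{-1}\operatorname{drop}_\kappa(3Q).
$$
With a suitable $\eta$, we see that $(|a^{11}-\tilde a|)_{3Q}\to0$ uniformly as the original radius tends to zero.

Let $\tilde h(t,x^1)$ be the solution of $\tilde h_t=-(\tilde a\tilde h)_{x^1x^1}$ constructed in Lemma \ref{dens}, with time reversed. We claim that
\begin{equation}\label{rhs}
[\tilde h]_{s,Q}\le N(\tilde h)_Q.
\end{equation}
It suffices to prove this for the smooth approximations. Mollifying $m$ together with $\tilde a$, we may use Lemma \ref{env} on bounded sets with $\rho=\kappa/m$. The equation for $\tilde h$ implies that there is $v(t,x^1)$ with $v_{x^1x^1}=\tilde h$ and $v_t=-\tilde a\tilde h$. Apply Lemma \ref{env} to $v-\ell$ times a cutoff function, and use \eqref{sob}. We get $[\tilde h]_{s,Q'}\le N[\tilde h]_{\tilde s,2Q'}$ on the boxes $Q'$ near $Q$. Self-improvement and doubling give \eqref{rhs}.

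By \eqref{U}, with time reversed, and by \eqref{rhs},
$$
(1_Eh)_Q\le N(h)_{4Q}\big((|E|/|Q|)^{1-1/s}+o(1)\big),\qquad E\subset Q.
$$
Lemma \ref{good} with $\phi=h$, $\mu=\nu=1$, and $\alpha=1$ yields $[h]_{p,\Pi}\le N(h)_\Pi$ on small boxes. Thus $h^p\in\Al$.
\end{proof}

\begin{remark}
If $a^{11}$ is VMO in $(t,x')$, the proof shows that $g$ and $h$ satisfy local reverse H\"older inequalities of all orders. The same is true if $a^{11}$ is VMO in $x$: take $\tilde a=\tilde a(t)$ and $\tilde h=1$. In both cases H\"older's inequality gives \eqref{crit} for all $p$ and all $\omega\in A_p$. This recovers the VMO versions of the results of \cite{D,DK} quoted in the Introduction.
\end{remark}

\begin{proof}[Proof of Theorem \ref{ex}]
We may take $d=1$, since $g$ can be chosen independent of $x'$. We show that $g\notin L_{p',\mathrm{loc}}$. Put $c_0=e^{-11}/10$ and fix an even $n\ge4$ with $c_0^{p'}n^{p'-2}>2$.

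Let $\xi$ be the continuous nondecreasing function on $[0,1]$ such that $\xi(0)=0$, $\xi(1)=1$,
$$
\xi(i/n+t/n^2)=(i+\xi(t))/n,\qquad0\le t\le1,\quad i=0,\dots,n-1,
$$
and $\xi$ is constant on each remaining interval. It is the limit of the corresponding iteration started from the function $t$. The iteration preserves the inequality $\xi(t)\ge t$. Extend $\xi$ by constants.

For small $\eps$, let $a_\eps\in[\delta,1]$ be as in Lemma \ref{dens}(i) and such that, for $t\ge-1/\eps$, we have $a_\eps=1$ if $x\le\xi(t)$ and $a_\eps=\delta$ if $x\ge\xi(t)+\eps$. Let $g_\eps$ be the normalized adjoint solutions. As in Lemma \ref{dens}(ii), we take for $g$ a weak limit of them. We claim that, if $\delta=\delta(n)$ is small and $\eps\le\delta$, then for each $\tau=i/n\in[1/2,1)$,
\begin{equation}\label{step}
\int_{|x-\tau|<1/(4n)}g_\eps(\tau,x)\,dx\ge c_0\int_{|x|<1/4}g_\eps(0,x)\,dx.
\end{equation}

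Let $G\le g_\eps$ solve $G_t=(a_\eps G)_{xx}$ for $t>0$, with initial value $1_{|x|<1/4}\,g_\eps(0,x)$. By homogeneity, assume that $G$ has mass one. Put
$$
\psi(t,x)=\int(y-x)_+G(t,y)\,dy.
$$
Then $\psi\ge0$, $|\psi_x|\le1$, $\psi_{xx}=G$, and $\psi_t=a_\eps\psi_{xx}$. Initially $\psi\ge(-1/4-x)_+$, and $\psi=0$ for $x\ge1/4$. The second moment of $G$ is at most $1/16+2t$, so $\psi\le2$ for $x\ge0$ and $t\le1$.

For a lower bound, set $v=1+1/(4\tau)\le3/2$ and $y=vt-1/4-x$. In the region $\{0<t<\tau,\ 0<y<1\}$ we have $x<t\le\xi(t)$, so $a_\eps=1$. The function
$$
\tfrac1{10}\,e^{vy/2-(v^2/4+\pi^2)t}\sin\pi y
$$
solves the heat equation and does not exceed $\psi$ on the parabolic boundary of this region. Hence $\psi(\tau,\tau-y)\ge2c_0y$ for $0<y\le1/2$.

For an upper bound, note that $\xi(\tau)=\tau$, so $a_\eps=\delta$ for $0<t<\tau$ and $x>\tau+\eps$. There $\psi\le2e^{t-(x-\tau-\eps)/\sqrt\delta}$ by the maximum principle. Since $|\psi_x|\le1$, we get
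$$
\psi(\tau,\tau)\le\delta+\delta^{1/4}+2e^{1-\delta^{-1/4}}.
$$
Take $y=1/(4n)$, and choose $\delta$ so that the right side is at most $c_0y/2$. Then
$$
c_0y\le\psi(\tau,\tau-y)-2\psi(\tau,\tau)+\psi(\tau,\tau+y)\le y\int_{|x-\tau|<y}G(\tau,x)\,dx,
$$
which proves \eqref{step}.

The graph of $\xi$ over $[\tau,\tau+n^{-2}]$ is a parabolic dilation of its graph over $[0,1]$ by the factor $1/n$. So \eqref{step} can be iterated $k$ times if $\eps\le\delta n^{-k}$. This produces $(n/2)^k$ disjoint boxes $Q^i\subset Q_2$ of radius $n^{-k}/4$. By \eqref{slice}, they satisfy $(g_\eps)_{Q^i}\ge(c_0n)^k/N$, with $N$ independent of $k$ and $\eps$. The same bound holds for $g$. Therefore
$$
\int_{Q_2}g^{p'}\ge N^{-1}(n/2)^kn^{-3k}(c_0n)^{kp'}=N^{-1}\big(c_0^{p'}n^{p'-2}/2\big)^k\to\infty.
$$
Thus \eqref{crit} fails for $\omega=1$, and $L$ is not well posed in $L_p$.
\end{proof}

\end{document}
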